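\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}

\title[Stable irrationality of del Pezzo fibrations]{Stable irrationality of del Pezzo fibrations of low degree from a single equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krylov and Okada proved the stable irrationality of very general non-Fano del Pezzo fibrations of degrees $1$, $2$ and $3$ in toric bundles over projective spaces.
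We give a short self-contained proof, which also yields their numerical refinements and their theorem on threefolds.
In each dimension, all these families specialize to one explicit smooth affine hypersurface in characteristic $2$.
Neither Chow groups nor resolutions of singularities are used.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The specialization method of Voisin \cite{Voisin} and of Colliot-Th\'el\`ene and Pirutka \cite{CTP} shows that many rationally connected complex varieties are not stably rational; for hypersurfaces see \cite{Totaro,Sch2,Hotchkiss,BBPZ}.
Krylov and Okada applied it to del Pezzo fibrations.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{Thm}[{\cite[Theorem 1.1]{KO}}] \label{mainthm}
Let $n \ge 3$, and let $P$ be a toric bundle over $\mbP^{n-2}$ with fiber $\mbP(1,1,2,3)$, $\mbP(1,1,1,2)$ or $\mbP^3$.
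Let $X \subset P$ be a hypersurface, very general in its linear system, such that $X \to \mbP^{n-2}$ is a nonsingular del Pezzo fibration of degree $1$, $2$ or $3$, respectively.
Assume that $-K_X$ is not ample.
Then $X$ is not stably rational.
\end{Thm}

The proof in \cite{KO} degenerates $X$ to one of six kinds of inseparable covers in characteristic $2$ or $3$.
It determines their singularities case by case, and it needs a universally $\operatorname{CH}_0$-trivial resolution of each, including some with non-isolated singularities.
We replace all of this by one statement about affine hypersurfaces.

\begin{Thm} \label{thm:monomials}
Let $r \ge 1$, and let $F \in \mbC[u_1,\dots,u_r,y,z,w]$ be an irreducible polynomial whose nonzero coefficients are algebraically independent over $\mbQ$.
If every monomial of
\begin{equation} \label{eq:G}
w^2 + y^3 + z^3 + u_r + yz\,(u_1^2 + u_1u_2^2 + \cdots + u_1 \cdots u_{r-1}u_r^2)
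\end{equation}
occurs in $F$, then $(F = 0) \subset \mbA^{r+3}$ is not retract rational, and hence not stably rational.
\end{Thm}

Theorem \ref{mainthm} follows by computing the degrees of these monomials, with $r = n-2$.
The same computation gives Theorem \ref{thm:dP}, which unites the three sharper results \cite[Theorems 4.1, 5.1 and 6.1]{KO}.
The method also recovers the following examples.

\begin{Thm}[{\cite[Theorem 1.2]{KO}}] \label{thm:products}
For $n \ge 3$, a very general member of each of the following families is not stably rational:
\begin{enumerate}
\item double covers of $\mbP^{n-2} \times \mbP^2$ with branch divisor of bi-degree $(2m,4)$, where $2m \ge n-1$;
\item cyclic triple covers of $\mbP^{n-2} \times \mbP^2$ with branch divisor of bi-degree $(3m,3)$, where $3m \ge n-1$;
\item divisors of bi-degree $(m,3)$ on $\mbP^{n-2} \times \mbP^3$, where $m \ge n-1$.
\end{enumerate}
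\end{Thm}

For threefolds the assumption on $-K_X$ can be dropped in all but two cases.

\begin{Thm}[{\cite[Theorem 1.3]{KO}}] \label{thm:threefolds}
When $n = 3$, the conclusion of \emph{Theorem \ref{mainthm}} holds with no assumption on $-K_X$, provided that $X$ is neither a divisor of bi-degree $(1,3)$ on $\mbP^1 \times \mbP^3$ nor the blowup of a cubic threefold along a plane cubic.
\end{Thm}

The first excluded family is rational.
Very general members of the second are now known not to be stably rational \cite{EGFS}, by quite different means.

Several ideas in our proof come from earlier work.
The differential form that we use is Koll\'ar's form on an inseparable cover \cite{Kollar1}, first applied to stable rationality by Totaro \cite{Totaro}.
That interior points of a Newton polytope give regular forms is classical \cite{Khovanskii}.
Colliot-Th\'el\`ene \cite{CT}, developing a remark in \cite{CTP}, replaced zero-cycles by chains of rational curves, and used forms on smooth projective varieties as an obstruction in that setting; see also \cite[Propositions 2.20 and 3.2]{FL}.
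Schreieder \cite{Sch1,Sch2} showed, for unramified cohomology, that no explicit resolution is needed if the obstruction vanishes over the bad locus.
Erol and Valloni \cite{EV} prove regularity of forms without resolution by estimating logarithmic orders along valuations.
Arguments by inclusion of Newton polytopes, or by affine degenerations, appear in \cite{NO,Moe,LZ}.
For further results on products of projective spaces see \cite{NO,Moe,LF,LX}.
We know of no earlier proof of Theorem \ref{mainthm} for all bundles $P$ other than that of \cite{KO}.

What is added here is the equation \eqref{eq:G}, which fits into every family at once, and Lemma \ref{lem:log}, which takes the place of the analysis of singularities.
The argument of \cite{KO} shows, beyond the statements above, that $X$ is not universally $\operatorname{CH}_0$-trivial; we do not treat that property.

\section{Preliminaries}

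\subsection{Del Pezzo fibrations in toric bundles} \label{sec:bundles}

Put $r = n-2 \ge 1$.
The bundle $P \to \mbP^r$ is the complex toric variety with Cox coordinates and bi-degrees
\[
\begin{pmatrix}
u_0 & \cdots & u_r & & x & y & z & w \\
1 & \cdots & 1 & | & 0 & \lambda & \mu & \nu \\
0 & \cdots & 0 & | & 1 & 1 & a & b
\end{pmatrix}
\]
and irrelevant ideal $(u_0,\dots,u_r) \cap (x,y,z,w)$.
We consider $X \in |\mcO_P(\theta,\delta)|$, where
\[
(a,b,\delta) = (2,3,6), \quad (1,2,4), \quad (1,1,3)
\]
in degree $1$, $2$, $3$, respectively.
We call the second component of a bi-degree the \emph{weight}.
The matrix is normalized by permuting the coordinates of weight $1$ and subtracting a multiple of the second row from the first.
Thus $0 \le \lambda$ in degree $1$, $0 \le \lambda \le \mu$ in degree $2$, and $0 \le \lambda \le \mu \le \nu$ in degree $3$.
As in \cite{KO}, a del Pezzo fibration is a Mori fiber space, so its relative Picard number is $1$.

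Setting $u_0 = x = 1$ identifies the chart $(u_0x \ne 0) \subset P$ with $\mbA^{n+1}$.
The variables $u_0$ and $x$ have bi-degrees $(1,0)$ and $(0,1)$.
So the monomials of bi-degree $(\theta,\delta)$ correspond bijectively to the monomials in $u_1,\dots,u_r,y,z,w$ whose bi-degree is at most $(\theta,\delta)$ in each component.
In the equation of a very general $X$ all of them occur, with coefficients algebraically independent over $\mbQ$.

\subsection{Retract rationality}

A complex variety $X$ is \emph{retract rational} if the identity of some dense open subset $V \subset X$ factors as $V \to W \to V$, with $W$ open in an affine space.
Stably rational varieties have this property.
Indeed, let $W_0 \subset X \times \mbA^m$ be a dense open subset isomorphic to an open subset of an affine space.
Take for $V$ a nonempty slice $W_0 \cap (X \times \{c\})$, and put $W = W_0 \cap (V \times \mbA^m)$.

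\subsection{Specialization of rational curves}

The next lemma is a case of the specialization of $R$-equivalence \cite{Kollar2,Madore}.
We include a proof by Newton polygons.

\begin{Lem} \label{lem:chain}
Let $A$ be a discrete valuation ring with fraction field $K$ and residue field $L$.
Let $\mcX \subset \mbP^m_A$ be a closed subscheme and $\varphi \colon \mbP^1_K \to \mcX_K$ a $K$-morphism.
Then the reductions of $\varphi(0)$ and $\varphi(\infty)$ are the ends of a finite sequence in $\mcX(L)$ in which any two consecutive points are $\psi(0)$ and $\psi(\infty)$ for some $L$-morphism $\psi \colon \mbP^1_L \to \mcX_L$.
\end{Lem}

\begin{proof}
Write $\varphi(t) = \sum_{i=0}^e \mathbf{a}_i t^i$ with $\mathbf{a}_i \in K^{m+1}$ and $\mathbf{a}_0, \mathbf{a}_e \ne 0$, so that $\varphi(0) = [\mathbf{a}_0]$ and $\varphi(\infty) = [\mathbf{a}_e]$.
Let $v(\mathbf{a}_i)$ be the least valuation of an entry of $\mathbf{a}_i$, and consider the lower convex hull of the points $(i,v(\mathbf{a}_i))$ with $\mathbf{a}_i \ne 0$.
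Adjoining a root of a uniformizer does not change $L$, so we may assume that all its slopes are integers.
Let $\pi$ be a uniformizer.

Consider an edge, lying over an interval $[j,j']$.
There are integers $\beta,\gamma$ such that $v(\mathbf{a}_i) + \gamma i \ge \beta$ for all $i$, with equality for $i = j,j'$ and strict inequality outside $[j,j']$.
So $\pi^{-\beta}\varphi(\pi^{\gamma}t)$ has coefficients in $A$.
Its reduction $\psi(t)$ satisfies the homogeneous equations of $\mcX_L$, and its lowest and highest terms have degrees $j$ and $j'$.
Hence $\psi$ defines a morphism $\mbP^1_L \to \mcX_L$ sending $0$ and $\infty$ to the reductions of $[\mathbf{a}_j]$ and $[\mathbf{a}_{j'}]$.
The successive edges give the required sequence.
\end{proof}

\subsection{Outline of the proof}

On a retract rational variety, a rational curve joins the generic point to a constant point.
Reduce $F$ to \eqref{eq:G} in characteristic $2$.
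By Lemma \ref{lem:chain}, the reductions of the two points are joined by a chain of rational curves in a projective scheme.
We evaluate the form $dy \wedge dz \wedge du_1 \wedge \cdots \wedge du_{r-1}$ at the points of an affine open subset of this scheme, and assign the value zero to all other points.
This value turns out to be constant along rational curves.
But it is nonzero at the generic point and zero at a constant point.

\section{Differential forms and a monomial criterion}

Let $p$ be a prime, let $n \ge 3$, and let $M_0,\dots,M_n$ and $N$ be monomials in $x_1,\dots,x_n$.
Only $p = 2$ is needed for Theorem \ref{mainthm}; we use $p = 3$ for Theorem \ref{thm:products}(2).
Up to the end of Section \ref{sec:criterion} we assume the following.

\begin{Cond} \label{cond}
\leavevmode
\begin{enumerate}
\item The exponent vectors of $M_1,\dots,M_n$ are linearly independent modulo $p$.
\item $M_1M_2/M_0$ is the $p$th power of a Laurent monomial.
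\item For every nonzero homomorphism $v$ from the group of Laurent monomials to $\mbZ$, we have $v(M_j) < v(N)$ for some $j \in \{0,\dots,n\}$.
\end{enumerate}
\end{Cond}

In terms of exponent vectors, (3) says that $N$ lies in the interior of the simplex spanned by the $M_j$.
By (1) and (2), the $M_j$ are distinct.
We put
\[
G = w^p + M_0 + \cdots + M_n.
\]

\subsection{The differential form}

Let $k$ be any field of characteristic $p$, and let
\[
T = (G = 0) \subset \mbG_m^n \times \mbA^1_w
\]
over $k$.
All differentials are taken over $k$.
Write $\dlog g = dg/g$ and $\ell_j = \dlog M_j$.
By (1), the forms $dw,\ell_1,\dots,\ell_n$ are a basis of the $1$-forms on $\mbG_m^n \times \mbA^1$.
By (2), we have $\ell_0 = \ell_1 + \ell_2$, so that
\begin{equation} \label{eq:dG}
dG = (M_0 + M_1)\ell_1 + (M_0 + M_2)\ell_2 + M_3\ell_3 + \cdots + M_n\ell_n.
\end{equation}
In particular $\sum M_j$ is not a $p$th power in $k(x_1,\dots,x_n)$, and so $G$ is irreducible over $k$.
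Since $M_n$ is a unit, $T$ is smooth and $dw,\ell_1,\dots,\ell_{n-1}$ are a basis of $\Omega^1_{T/k}$.
Thus
\[
\eta = \frac{\ell_1 \wedge \cdots \wedge \ell_{n-1}}{M_n} \quad \text{and} \quad \omega = N\eta
\]
are nowhere vanishing regular $(n-1)$-forms on $T$.

For a field $E \supset k$, call an element of $\Omega^{n-1}_{E/k}$ \emph{logarithmic} if it is a $\mbZ$-linear combination of forms $\dlog g_1 \wedge \cdots \wedge \dlog g_{n-1}$ with $g_i \in E^{\times}$.

\begin{Lem} \label{lem:log}
The pullbacks of $M_0\eta,\dots,M_n\eta$ along any point of $T(E)$ are logarithmic.
\end{Lem}

\begin{proof}
We omit the pullback from the notation.
For $1 \le j \le n$, let $c_j$ be the coefficient of $\ell_j$ in \eqref{eq:dG}, so that $\sum c_j\ell_j = 0$ on $T$.
Then
\begin{equation} \label{eq:cramer}
c_j\eta = \pm\, \ell_1 \wedge \cdots \wedge \widehat{\ell_j} \wedge \cdots \wedge \ell_n.
\end{equation}
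For $j = n$ this is the definition of $\eta$.
For $j < n$ it follows by wedging the relation with all the $\ell_i$ such that $1 \le i < n$ and $i \ne j$.
Hence $(M_0+M_1)\eta$, $(M_0+M_2)\eta$ and $M_3\eta,\dots,M_n\eta$ are logarithmic, and it remains to treat $M_0\eta$.

Put $h = M_0/M_1 \in E^{\times}$, so that $\dlog h = \ell_2$.
If $h = -1$, then $\ell_2 = 0$, and $\eta = 0$ because $n-1 \ge 2$.
Otherwise $c_1 \ne 0$ and $\dlog(1+h) = (M_0/c_1)\ell_2$.
Then \eqref{eq:cramer} with $j = 1$ gives
\[
M_0\eta = \pm \dlog(1+h) \wedge \ell_3 \wedge \cdots \wedge \ell_n. \qedhere
\]
\end{proof}

\subsection{Restriction to rational curves}

Let $Y$ be a separated $k$-scheme containing $T$ as an open subscheme.
It may be singular, reducible or non-reduced.
Let $L$ be a finitely generated field extension of $k$, and define
\[
\rho \colon Y(L) \to \Omega^{n-1}_{L/k}, \qquad
\rho(\xi) =
\begin{cases}
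\xi^*\omega, & \text{if $\xi \in T(L)$}, \\
0, & \text{otherwise}.
\end{cases}
\]

\begin{Lem} \label{lem:constant}
For every $k$-morphism $\psi \colon \mbP^1_L \to Y$, the function $\rho \circ \psi$ is constant on $\mbP^1(L)$.
\end{Lem}

\begin{proof}
We may assume that $\psi^{-1}(T)$ is nonempty.
Put $C = \mbP^1_L = \mbP^1_k \times_k \Spec L$.
The product decomposition gives
\[
\Omega^{n-1}_{C/k} \cong \bigl(\Omega^{n-1}_{L/k} \otimes_L \mcO_C\bigr) \oplus \bigl(\Omega^{n-2}_{L/k} \otimes_L \mcO_C(-2)\bigr).
\]
This is a vector bundle, and all its global sections come from $\Omega^{n-1}_{L/k}$.
The form $\psi^*\omega$ is a section of it over $\psi^{-1}(T)$.

Let $c \in C$ be a closed point outside $\psi^{-1}(T)$, with local ring $\mcO$, valuation $v$ and uniformizer $t$.
We view $x_1,\dots,x_n,w$ as rational functions on $C$; the $x_i$ are nonzero.
If all the $v(x_i)$ were zero, then $w \in \mcO$ because $G = 0$, and separatedness would give $\psi(c) \in T$.
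So Condition \ref{cond}(3) applies to $v$, and $N/M_j \in t\mcO$ for some $j$.

Every nonzero rational function on $C$ is a unit of $\mcO$ times a power of $t$.
Hence every logarithmic form lies in $\Omega^{n-1}_{\mcO/k} + \dlog t \wedge \Omega^{n-2}_{\mcO/k}$.
By Lemma \ref{lem:log} with $E = L(C)$,
\[
\psi^*\omega = (N/M_j)\,\psi^*(M_j\eta) \in t\,\Omega^{n-1}_{\mcO/k} + dt \wedge \Omega^{n-2}_{\mcO/k}.
\]
Thus $\psi^*\omega$ is regular at $c$, and its pullback to $\Spec(\mcO/t\mcO)$ as a differential form is zero.

It follows that $\psi^*\omega$ is a global section, and so comes from some $\gamma \in \Omega^{n-1}_{L/k}$.
For every $c \in \mbP^1(L)$, whether in $\psi^{-1}(T)$ or not, we obtain $\rho(\psi(c)) = c^*\psi^*\omega = \gamma$.
\end{proof}

\subsection{The criterion} \label{sec:criterion}

\begin{Prop} \label{prop:criterion}
Let $F \in \mbC[x_1,\dots,x_n,w]$ be irreducible, with nonzero coefficients algebraically independent over $\mbQ$.
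If every monomial of $G$ occurs in $F$, then $X = (F = 0) \subset \mbA^{n+1}$ is not retract rational.
\end{Prop}

\begin{proof}
Suppose that $V \to W \to V$ is a retraction, where $V \subset X$ and $W \subset \mbA^s$ are dense open subsets.
Choose a point $\zeta \in V(\mbC)$.
There is a finitely generated field $K_0 \subset \mbC$ over which $F$, the retraction and $\zeta$ are all defined.

Write $F = G + pH$.
By assumption, the nonzero coefficients $t_1,\dots,t_e$ of $H$ are algebraically independent, so $\mbZ[t_1,\dots,t_e]_{(p)}$ is a discrete valuation ring.
Its valuation extends to a discrete valuation of $K_0$: take the Gauss extension to a transcendence basis, and then extend through a finite field extension.
Let $R \subset K_0$ be the valuation ring, $\pi$ a uniformizer and $k$ the residue field.
Then $k$ has characteristic $p$, and $F$ reduces to $G$.

The ring $B = R[x_1,\dots,x_n,w]/(F)$ is a domain by Gauss's lemma, and $B/\pi B$ is a domain because $G$ is irreducible.
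So $A = B_{(\pi)}$ is a Noetherian local domain with nonzero principal maximal ideal, that is, a discrete valuation ring.
Its fraction field is $K = K_0(X)$ and its residue field is $L = k(T)$.
Let $\mcX \subset \mbP^{n+1}_R$ be defined by the homogenization of $F$.
Its special fiber $Y$ contains $T$ as an open subscheme.

The generic point $\xi = (x_1,\dots,x_n,w)$ of $X$ lies in $V(K)$.
Join the images of $\xi$ and $\zeta$ in $W(K)$ by a line in $\mbA^s_K$.
Applying $W \to V$ and extending to the complete line, we obtain a morphism $\mbP^1_K \to \mcX_K$.
In a suitable coordinate it sends $0$ to $\xi$ and $\infty$ to $\zeta$.
By Lemmas \ref{lem:chain} and \ref{lem:constant}, the reductions $\bar\xi,\bar\zeta \in Y(L)$ satisfy $\rho(\bar\xi) = \rho(\bar\zeta)$.

Now $\bar\xi$ is the generic point of $T$, so $\rho(\bar\xi) = \omega \ne 0$.
On the other hand $\zeta$ is defined over $K_0$, so $\bar\zeta$ factors through $\Spec k$ and $\rho(\bar\zeta) = 0$.
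This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:monomials}} \label{sec:example}

We take $n = r+2$ and the variables $y,z,u_1,\dots,u_r$.
Put
\[
q_i = yz\,u_1 \cdots u_{i-1}u_i^2 \quad (1 \le i \le r), \qquad N = yz\,u_1 \cdots u_r.
\]

\begin{proof}[Proof of \emph{Theorem \ref{thm:monomials}}]
By Proposition \ref{prop:criterion}, it suffices to check Condition \ref{cond} for $p = 2$ and
\[
(M_0,\dots,M_n) = (q_1,\ y^3,\ z^3,\ q_2,\dots,q_r,\ u_r).
\]
Modulo squares, $M_1,\dots,M_n$ are $y$, $z$, the monomials $yzu_1 \cdots u_i$ for $1 \le i < r$, and $u_r$.
Each involves one new variable, which gives (1).
For (2), we have $M_1M_2/M_0 = (yz/u_1)^2$.

For (3), suppose that $v(M_j/N) \ge 0$ for all $j$.
Since $q_i/N = u_i/(u_{i+1} \cdots u_r)$, descending induction gives $v(u_i) \ge 0$ for all $i$.
The identity
\[
\frac{y^3}{N} \cdot \frac{z^3}{N} \cdot \frac{u_r}{N} = \frac{u_r}{(u_1 \cdots u_r)^3}
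\]
then shows that $v$ vanishes on every $u_i$ and on each of the three factors on the left.
Hence $v(y^3) = v(z^3) = v(u_r) = 0$, and $v = 0$.
\end{proof}

\section{Del Pezzo fibrations of degrees $1$, $2$ and $3$}

We return to the notation of Section \ref{sec:bundles}, and assume that $X \in |\mcO_P(\theta,\delta)|$ is a nonsingular del Pezzo fibration over $\mbP^{n-2}$.

\begin{Thm} \label{thm:dP}
If $X$ is very general and $\theta \ge \lambda + \mu + n-1$, then $X$ is not retract rational.
\end{Thm}

\begin{Cor} \label{cor:dP}
A very general $X$ is not retract rational in each of the following cases:
\begin{enumerate}
\item $-K_X$ is not ample;
\item $n = 3$, unless the degree is $3$ and $(\theta,\lambda,\mu,\nu)$ is $(1,0,0,0)$ or $(3,1,1,1)$;
\item $n = 4$ and the degree is $1$.
\end{enumerate}
\end{Cor}

\subsection{Numerical conditions}

The following inequalities also appear in \cite{KO}.
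We prove them for the three degrees together.

\begin{Lem} \label{lem:num}
We have
\[
0 \le \lambda \le \mu \le \nu, \qquad \theta \ge 3\mu, \qquad \theta \ge 2\nu, \qquad \theta > 0.
\]
Moreover $\theta = 2\nu$ in degree $2$, and $\theta = 2\nu = 3\mu \ge 5\lambda$ in degree $1$.
\end{Lem}

\begin{proof}
Regard the equation of $X$ as a polynomial in $x,y,z,w$ whose coefficients are forms in $u_0,\dots,u_r$.
The divisor $X$ is Cartier, because $a$ and $b$ divide $\delta$.
Being nonsingular, it is therefore disjoint from the singular locus of $P$.
In degrees $1$ and $2$ that locus contains $(x = y = z = 0)$.
So the coefficient of $w^2$ has no zero on $\mbP^r$, which forces $\theta = 2\nu$.
In degree $1$, the locus $(x = y = w = 0)$ gives $\theta = 3\mu$ in the same way.

Let $t \in \{x,y,z,w\}$ have weight $1$.
The equation does not lie in the square of the ideal generated by the other three coordinates, since otherwise $X$ would be singular where they vanish.
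We apply this once in each degree.

In degree $1$, take $t = y$.
One of $y^6, y^5x, y^4z, y^3w$ occurs.
Since $\mu = \theta/3$ and $\nu = \theta/2$, each possibility gives $\theta \ge 5\lambda \ge 0$.
Hence $\lambda \le \mu \le \nu$.

In degree $2$, take $t = z$.
One of $z^4, z^3x, z^3y, z^2w$ occurs.
Since $\nu = \theta/2$, each possibility gives $\theta \ge 3\mu$.
Hence $\mu \le \nu$.

In degree $3$, take $t = w$.
A monomial divisible by $w^2$ occurs, so $\theta \ge 2\nu$.
If $\theta < 3\mu$, then no monomial in $z,w$ alone occurs, so $(x = y = 0)$ is a divisor on $X$.
It cuts out a line on a general fiber.
A line on a smooth cubic surface has self-intersection $-1$, so it is not numerically proportional to the canonical class.
This is impossible, as the relative Picard number is $1$.

Finally, if $\theta = 0$, then $\lambda = \mu = \nu = 0$, and $X$ is the product of $\mbP^r$ and a del Pezzo surface of degree at most $3$.
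Again the relative Picard number would exceed $1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:dP} and Corollary \ref{cor:dP}}

\begin{proof}[Proof of \emph{Theorem \ref{thm:dP}}]
The monomials $w^2$, $y^3$, $z^3$, $u_r$ and $q_i$ of \eqref{eq:G} have bi-degrees
\[
(2\nu,2b), \quad (3\lambda,3), \quad (3\mu,3a), \quad (1,0), \quad (\lambda+\mu+i+1,\,1+a),
\]
where $i+1 \le n-1$.
By Lemma \ref{lem:num} and the assumption, each is at most $(\theta,\delta)$ in both components.
So Theorem \ref{thm:monomials} applies to the equation of $X$ on the chart $(u_0x \ne 0)$, which is irreducible because $X$ is a variety.
\end{proof}

\begin{proof}[Proof of \emph{Corollary \ref{cor:dP}}]
Suppose that $\theta < \lambda + \mu + n-1$.
We show that none of the three cases occurs.

By adjunction, $-K_X$ is the restriction of the class $(\alpha,1)$, where
\[
\alpha = n-1+\lambda+\mu+\nu-\theta > \nu.
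\]
The system $|\mcO_P(1,0)|$ is base point free.
So is $|\mcO_P(6\nu,6)|$: as $0 \le \lambda \le \mu \le \nu$, it contains each of $x^6, y^6, z^{6/a}, w^{6/b}$ multiplied by a suitable nonnegative power of any $u_i$.
Since $P$ has Picard number $2$, the class $(\alpha,1)$ is interior to its nef cone.
Thus $-K_X$ is ample.

If $n = 3$, then $3\mu \le \theta \le \lambda+\mu+1 \le 2\mu+1$, so $\mu \le 1$.
By Lemma \ref{lem:num}, the quadruple $(\theta,\lambda,\mu,\nu)$ is $(1,0,0,0)$ or $(3,1,1,1)$.
In both cases $\theta$ is odd, so the degree is $3$.

In degree $1$, the integer $\theta$ is a positive multiple of $6$, and $\theta-\lambda-\mu \ge 7\theta/15 > 2$.
Hence $n-1 > \theta-\lambda-\mu \ge 3$, that is, $n \ge 5$.
\end{proof}

\begin{Rem}
In degree $1$, our $\mu$ and $\theta$ are written $2\mu$ and $6\mu$ in \cite{KO}.
With this change, and with $\theta = 2\nu$ in degree $2$, the inequality in Theorem \ref{thm:dP} is exactly the hypothesis of each of \cite[Theorems 4.1, 5.1 and 6.1]{KO}.
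\end{Rem}

\subsection{Proofs of Theorems \ref{mainthm}, \ref{thm:products} and \ref{thm:threefolds}}

Theorem \ref{mainthm} follows from Corollary \ref{cor:dP}(1).
Theorem \ref{thm:threefolds} follows from Corollary \ref{cor:dP}(2).
Indeed, the quadruple $(1,0,0,0)$ gives the divisors of bi-degree $(1,3)$ on $\mbP^1 \times \mbP^3$.
For $(3,1,1,1)$, the map $(u_0x : u_1x : y : z : w)$ is the blowup of $\mbP^4$ along a plane, and $X$ is the inverse image of a cubic threefold.

\begin{proof}[Proof of \emph{Theorem \ref{thm:products}}]
The monomials of \eqref{eq:G} have degree at most $n-1$ in the $u_i$ and at most $3$ in $y,z,w$, and only $w^2$ involves $w$.
So (1) and (3) follow from Theorem \ref{thm:monomials} on a standard affine chart.
For a cyclic cover $w^p + f = 0$, we first rescale $w$ to make the coefficient of $w^p$ algebraically independent of the others.

For (2), we apply Proposition \ref{prop:criterion} with $p = 3$, with $q_i$ and $N$ as in Section \ref{sec:example}, and with
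\[
(M_0,\dots,M_n) = (yu_1^2,\ z^2,\ q_1,\dots,q_r,\ y^3u_1).
\]
These monomials have degree at most $n-1 \le 3m$ in the $u_i$ and at most $3$ in $y,z$, so they occur in $f$.
It remains to check Condition \ref{cond}.
The exponent matrix of $z^2, y^3u_1, q_1,\dots,q_r$ with respect to $z,u_1,y,u_2,\dots,u_r$ is triangular modulo $3$ with nonzero diagonal, and $M_1M_2/M_0 = z^3$.
If $v(M_j/N) \ge 0$ for all $j$, then $v(u_i) \ge 0$ as before.
The identity
\[
\frac{yu_1^2}{N} \cdot \frac{y^3u_1}{N} \cdot \Bigl(\frac{z^2}{N}\Bigr)^2 = \frac{u_1^3}{(u_1 \cdots u_r)^4}
\]
then gives $v(u_i) = 0$ for all $i$ and $v(y) = v(y^3) = v(z^2)$.
Hence $v = 0$.
\end{proof}

\end{document}
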